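\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\SK}{\operatorname{SK}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
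\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title[Motivic decomposition in arbitrary degree]
{Motivic decomposition of compactifications\\ of $\gSL_1(A)$-torsors in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a central simple algebra over a field and let $p^n$ be the $p$-primary part of its index. We show that the $p$-local Chow motive of any smooth equivariant compactification of an $\gSL_1(A)$-torsor is a direct sum of shifts of $n+1$ motives which do not depend on the compactification. This gives the complete motivic decomposition for the generic torsor of every algebra, and for every torsor when $n\leq1$. We also treat non-equivariant compactifications.
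\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a field $F$ of any characteristic. Chow groups and Chow motives are taken with coefficients in $\Lambda=\Z_{(p)}$. A decomposition of a motive is \emph{complete} if its summands are indecomposable. An \emph{upper motive} is an indecomposable summand, with nonzero $\CH^0$, of the motive of a smooth projective geometrically integral variety.

Let $A$ be a central simple $F$-algebra. The torsors under $\gSL_1(A)$ are the affine varieties
\[
E(A,c)=\{x\in A:\ \Nrd(x)=c\},\qquad c\in F^\times.
\]
The torsor is \emph{generic} if $F=F_0(t)$ is a rational function field, $A$ is defined over $F_0$, and $c=t$. A \emph{compactification} of $E(A,c)$ is a projective variety in which it is open and dense. The compactification is \emph{equivariant} if the left and right multiplications by $\gSL_1(A)$ extend to it. The \emph{$p$-primary part} of $A$ is the division algebra $D$ representing the $p$-primary component of the Brauer class of $A$. If $\deg D=p^n$ and $0\leq k\leq n$, we write $S_k=\SB(p^k,D)$ for the variety of right ideals of reduced dimension $p^k$ in $D$.

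Suppose first that $A=D$ has degree $p$. Karpenko and Merkurjev proved the following in \cite[Theorems 1.1 and 10.3]{KM}. Let $X$ be a smooth compactification of $E(D,c)$ whose motive becomes a sum of Tate motives over $F(S_0)$. Then $X$ satisfies the nilpotence principle, and $M(X)$ is the sum of the Rost motive of $[D]\cup(c)$ and of shifts of $M(S_0)$. The Rost motive is a form of $\bigoplus_{j=0}^{p-1}\Lambda(j(p+1))$. It is isomorphic to this sum if the torsor is trivial, and is indecomposable otherwise. The hypothesis on $X$ holds for equivariant compactifications. This theorem extended Rost's decomposition of norm quadrics ($p=2$) and a result of Semenov \cite{Sem} ($p=3$). Related work of Shinder \cite{Shi} on the motives of the groups themselves is also restricted to prime degree.

For algebras of arbitrary degree, the projective homogeneous varieties have been treated by Karpenko \cite{Kar}. He showed that, modulo $p$, the motive of a variety of flags of ideals in $A$ is a sum of shifts of the upper motives of $S_0,\dots,S_n$. Our main result is a theorem of the same shape for the torsors. It puts no condition on the algebra.

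\begin{theorem}\label{main}
Let $D$ be a central division $F$-algebra of degree $p^n$ and $c\in F^\times$. There are motives $\cR_0(D,c),\dots,\cR_n(D,c)$, depending only on $D$ and on the class of $c$ in $F^\times/\Nrd(D^\times)$, with the following properties.

\noindent{\rm 1)} Let $A$ be any central simple $F$-algebra with $p$-primary part $D$, and $X$ any smooth equivariant compactification of $E(A,c)$. Then $M(X)$ is a direct sum of shifts of the motives $\cR_k(D,c)$.

\noindent{\rm 2)} If the torsor is generic, then $M(X)$ satisfies the nilpotence principle, the $\cR_k(D,c)$ are upper motives, and the decomposition in {\rm 1)} is the unique complete decomposition of $M(X)$.

\noindent{\rm 3)} We have $\cR_0(D,c)\simeq M(S_0)$. If $n=1$, then $\cR_1(D,c)$ is the Rost motive. In general, for a field extension $L/F$, the Tate motive $\Lambda$ is a summand of $\cR_k(D,c)_L$ if and only if $\ind D_L\leq p^k$ and $c\in\Nrd(D_L^\times)$.
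\end{theorem}

One may ask whether a decomposition into shifts of upper motives exists for all torsors, as it does in prime degree. We determine the algebras for which it does.

\begin{theorem}\label{range}
Let $A$ be a central simple $F$-algebra.

\noindent{\rm 1)} If $p^2\nmid\ind A$, then the motive of every smooth equivariant compactification of every $\gSL_1(A)$-torsor has a unique complete decomposition. Its summands are shifts of upper motives, each of which is $\Lambda$, $M(S_0)$ or the Rost motive.

\noindent{\rm 2)} If $p^2\mid\ind A$ and $\Char F\neq p$, then there is no smooth compactification of $\gSL_1(A)$ whose motive is a direct sum of shifts of upper motives.
\end{theorem}

Part 2) is deduced from Suslin's conjecture on $\SK_1$, recently proved by Baek and Merkurjev \cite{BM}. The assumption on the characteristic comes from there, and nothing else in this paper depends on \cite{BM}.

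Finally, for a division algebra we drop all hypotheses on the smooth compactification.

\begin{theorem}\label{any}
Let $D$ be a central division $F$-algebra of degree $p^n>1$, let $Y=S_{n-1}$, and let $X$ be an arbitrary smooth compactification of $E(D,c)$. Then
\[
M(X)\oplus N'\simeq\cR_n(D,c)\oplus N,
\]
where $N$ is a summand of $N\otimes M(Y)$ and $N'$ is a summand of $N'\otimes M(Y)$.

If $n=1$ or the torsor is generic, one can take $N'=0$. In these cases $N$ is a direct sum of shifts of the $\cR_k(D,c)$, $k<n$, if and only if $M(X)_{F(Y)}$ is a direct sum of shifts of the $\cR_k(D',c)$, where $D'$ is the division algebra Brauer equivalent to $D_{F(Y)}$.
\end{theorem}

For $n=1$ the last condition is the hypothesis of Karpenko and Merkurjev, and the first assertion describes $M(X)$ without it. We use their theorem in the case $n=1$, where it identifies $\cR_1$.

Two questions remain open for $n\geq2$. For non-generic torsors we do not determine how the $\cR_k(D,c)$ decompose further, nor whether the nilpotence principle holds. As in \cite{Kar}, we also give no formula for the ranks of the new motives or for the multiplicities of the $\cR_k$ with $k<n$. The multiplicities of $\cR_n$ are given in Remark \ref{shifts}.

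The proof in \cite{KM} shows that the motive of $\gSL_1(D)$ is a sum of Tate motives in a quotient category, the category of $D$-motives. We use an analogous quotient, but in higher degree $\SK_1$ prevents such a description. Instead, we show in Section \ref{fixed} that the $D$-motive of a compactification is a sum of shifts of a single object. In Section \ref{corr} we show that, for the generic torsor, the endomorphism ring of this object is commutative and local. An induction on the index, modelled on \cite{Kar}, then settles the generic case. The other torsors are reached by specialization.

\section{Upper motives}

Our conventions for motives are those of \cite[\S64]{EKM}. Thus
\[
\Hom\bigl(M(V)(i),M(W)(j)\bigr)=\CH_{\dim V+i-j}(V\times W)
\]
for connected $V$. A motive is \emph{split} if it is a finite sum of Tate motives. A bar denotes extension of scalars to a separable closure. We use freely that purely transcendental extensions do not change Chow groups.

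Let $M$ be a motive over a field $K$ which splits over the function field of some Severi--Brauer variety $S$. Then $M$ splits over every field $L$ with $S(L)\neq\emptyset$, because $L(S)/L$ is purely transcendental. Comparing the Chow groups over $K(S)$, $K_{\mathrm{sep}}(S)$ and $K_{\mathrm{sep}}$, we see that the Galois group acts trivially on $\CH(\bar M)$. So if $M$ and $N$ are two such motives, $K'/K$ is finite separable, and $f:M_{K'}\to N_{K'}$ is a morphism, then the norm of $f$ satisfies
\begin{equation}\label{norm}
\overline{\cores_{K'/K}(f)}=[K':K]\,\bar f.
\end{equation}
We call such an $M$ \emph{admissible} if it also satisfies the nilpotence principle, that is, if every $f\in\End(M)$ with $\bar f=0$ is nilpotent. Summands of admissible motives are admissible.

The two lemmas of this section are well known for finite coefficients; see \cite{CM} and \cite[\S2]{Kar}.

\begin{lemma}\label{ks}
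An admissible motive is a finite direct sum of motives with local endomorphism rings.
\end{lemma}

\begin{proof}
A nonzero summand stays nonzero over $K_{\mathrm{sep}}$, so the motive is a finite sum of indecomposable ones. Let $M$ be one of these, and let $B$ be the image of $\End(M)$ in $Q=\End(\bar M)$. The ring $Q$ is a product of matrix rings over $\Lambda$. By (\ref{norm}), $B\supset p^rQ$ for some $r\geq1$.

An idempotent of $B/p^rQ$ lifts to an idempotent of $Q$. The lift lies in $B$, so it lifts further to an idempotent of $\End(M)$. Hence the finite ring $B/p^rQ$ has no nontrivial idempotents, and is therefore local. An element of $B$ that is invertible in $B/p^rQ$ is invertible in $Q$, with inverse in $B$. So $B$ is local, and by nilpotence so is $\End(M)$.
\end{proof}

A decomposition into motives with local endomorphism rings is the unique complete decomposition \cite[Chapter I, Theorem 3.6]{Bass}.

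Let $W$ be a smooth projective geometrically integral variety with admissible motive. The multiplicity of correspondences is a ring homomorphism $\mult:\End(M(W))\to\Lambda$. Exactly one projector in a complete decomposition of $M(W)$ has multiplicity $1$. Its image is the upper motive $U(W)$.

\begin{lemma}\label{upper}
{\rm 1)} Let $a:M(W)(i)\to M$ and $b:M\to M(W)(i)$ be morphisms with $\mult(ba)\in\Lambda^\times$. Then $U(W)(i)$ is a summand of $M$.

\noindent{\rm 2)} If $W'$ is another such variety and there are rational maps in both directions between $W$ and $W'$, then $U(W)\simeq U(W')$.
\end{lemma}

\begin{proof}
The maximal ideal of the local ring $\End(U(W))$ is the kernel of the multiplicity modulo $p$. So $ba$ induces an automorphism of $U(W)(i)$, which gives 1). For 2), apply 1) to $M=U(W')$, using the closures of the graphs of the rational maps.
\end{proof}

\section{$D$-motives in prime power degree}\label{dmot}

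Let $D$ be a central division algebra of degree $p^n$ over a field $K$. Recall that $S_k(L)\neq\emptyset$ if and only if $\ind D_L\leq p^k$. In this case $(S_k)_L$ is a rational variety. The index of $D$ over $K(S_k)$ is $p^k$ (see \cite[\S2]{Kar}).

Put $Y=S_{n-1}$, with $Y=\emptyset$ if $n=0$. A point $v$ of a variety is \emph{isotropic} if $D_{K(v)}$ is not a division algebra, that is, if $Y(K(v))\neq\emptyset$. A morphism of motives $M\to N$ is \emph{negligible} if it factors through the projection $\pr:N\otimes M(Y)\to N$. For a correspondence from $V$ to $W$ this means that it is a push-forward from $V\times W\times Y$. In particular, the class of a subvariety with isotropic generic point is negligible. If $n\geq1$, so is $p^n$ times any morphism.

The negligible morphisms form a two-sided ideal, stable under tensor products. We write $M^D$ for the image of $M$ in the quotient category, and $M^D(V)$ for the image of $M(V)$. We have $M^D=0$ if and only if $\pr:M\otimes M(Y)\to M$ has a right inverse. For $n=1$ these are the $D$-motives of \cite[\S9]{KM}.

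Following \cite{KM}, call an integral variety \emph{$D$-complete} if it has a compactification, possibly singular, whose boundary points are all isotropic. The varieties $E(D,c)$ and $\gPGL_1(D)$ are $D$-complete. Indeed, a boundary point of their closures in $\P(D\oplus K)$ and $\P(D)$ gives a nonzero element of reduced norm zero. Products of these varieties are $D$-complete as well.

\begin{lemma}\label{boundary}
Let $X$ and $X'$ be smooth compactifications of a $D$-complete variety $V$. Then all points of $X\setminus V$ are isotropic, and $M^D(X)\simeq M^D(X')$.
\end{lemma}

\begin{proof}
The first assertion is proved as in \cite[Lemma 7.1]{KM}. A regular system of parameters at $x\in X\setminus V$ gives a valuation of $K(V)$ centred at $x$ with residue field $K(x)$. Its centre on the compactification with isotropic boundary is not in $V$, because $X$ is separated. The residue field of that centre is contained in $K(x)$, so $x$ is isotropic.

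Let $\Gamma\subset X\times X'$ be the closure of the diagonal of $V$. The correspondence $\Gamma^t\circ\Gamma-1$ vanishes on $V\times X$. It is therefore supported on $(X\setminus V)\times X$, and is negligible. The same holds for $\Gamma\circ\Gamma^t-1$.
\end{proof}

In the next two lemmas we assume $n\geq1$.

\begin{lemma}\label{nil}
If $f\in\End(M)$ becomes nilpotent both in $\End(M^D)$ and over $K(Y)$, then $f$ is nilpotent.
\end{lemma}

\begin{proof}
Up to a shift, $M$ is a summand of $M(V)$ for some smooth projective $V$, not necessarily connected. So we may assume $M=M(V)$. Replacing $f$ by a power, we may also assume that $f_{K(Y)}=0$ and $f=\pr\circ g$. Then $f$ vanishes over every field over which $Y$ has a point, in particular over all residue fields of $B=V\times Y$. In this situation Rost's nilpotence lemma \cite[Theorem 3.1]{Bro03} states that $f^{\dim B+1}\circ h=0$ for every $h:M(B)\to M(V)$. Taking $h=\pr$, we get $f^{\dim B+2}=0$.
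\end{proof}

The following descent lemma is a variant of arguments in \cite{VZ} and \cite{Kar}.

\begin{lemma}\label{down}
Let $M$ be a motive such that $M^D=0$ and $\bar M$ is split and nonzero. Let $i$ be the least integer with $\CH_i(\bar M)\neq0$. Let $W$ be a smooth projective geometrically integral variety with admissible motive and with a rational map to $Y$. Suppose that over $L=K(Y)$ there are morphisms $a:M(W_L)(i)\to M_L$ and $b:M_L\to M(W_L)(i)$ with $\mult(ba)=1$. Then $U(W)(i)$ is a summand of $M$.
\end{lemma}

\begin{proof}
Let $y\in Y(L)$ be the generic point. The restriction $\CH(V\times Y)\to\CH(V_L)$ is surjective for every $V$. So there are morphisms
\[
\tilde a:M(W\times Y)(i)\to M,\qquad \tilde b:M\otimes M(Y)\to M(W)(i)
\]
over $K$ whose restrictions to $y$ are $a$ and $b$. Let $\gamma:M(W)(i)\to M(W\times Y)(i)$ be given by a rational section of $W\times Y\to W$. Let $\epsilon:M\to M\otimes M(Y)$ be a right inverse of $\pr$.

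We compute the multiplicity of $\tilde b\epsilon\tilde a\gamma$ over an algebraic closure of $L$, where all the motives are split. Let $w$ be a rational point of $W$ there. Then $\gamma_*[w]=[w]\times[y]$, so $(\tilde a\gamma)_*[w]=a_*[w]=:u$. By the minimality of $i$,
\[
\CH_i(M\otimes M(Y))=\CH_i(M)\otimes\CH_0(Y),
\]
and hence $\epsilon_*u=u\times[y]$. Therefore $(\tilde b\epsilon\tilde a\gamma)_*[w]=b_*a_*[w]$, which has degree $1$. Lemma \ref{upper} now applies.
\end{proof}

\section{Fixed points in equivariant compactifications}\label{fixed}

Let $A$ be a central simple algebra of degree $\delta$ over a field $K$. Put $G=\gSL_1(A)$ and $E=E(A,c)$. The group $G$ has a smooth equivariant compactification by \cite[Proposition 6.1 and Example 6.9]{KM}. Twisting it by the torsor $z^\delta=c$ under the centre $\mu_\delta$ of $G$, we get one for $E$. In this section $X$ is any smooth equivariant compactification of $E$.

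We use the theorem of Bia\l ynicki-Birula and Hesselink in the form given in \cite[Theorems 3.2 and 3.3]{Bro05}. If $\gm$ acts on a smooth projective variety, then the connected components $Z$ of the fixed locus are smooth. The variety is the disjoint union of their locally closed attracting sets, and the limit map makes each of these an affine space bundle over the corresponding $Z$. The motive of the variety is $\bigoplus_ZM(Z)(a_Z)$, where $a_Z$ is the rank of the positive part of the normal bundle. By induction, a decomposition $\bigoplus_ZM(Z)(a_Z)$ exists for the action of any split torus.

The first lemma is the classical application of the Cartan--Iwahori decomposition; compare \cite{CL} for wonderful compactifications of nonsplit groups.

\begin{lemma}\label{cartan}
Let $L/K$ be a field extension and $x\in X(L)$. There are a cocharacter $\lambda$ of $G_L$ and a point $e\in E(L)$ such that $x=\lim_{s\to0}\lambda(s)e$. In particular, $E(L)\neq\emptyset$.
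\end{lemma}

\begin{proof}
Write $A_L=M_m(\Delta)$ with $\Delta$ a division algebra. Since $X$ is smooth, there is an arc $\gamma\in X(L[[s]])$ with $\gamma(0)=x$ whose generic point lies in $E$. The ring $\Delta[[s]]$ is a noncommutative discrete valuation ring with central uniformizer $s$. So elementary row and column operations give
\[
\gamma=g\,\mu(s)\,g',\qquad \mu(s)=\diag(s^{a_1},\dots,s^{a_m}),
\]
with $g\in G(L[[s]])$ and $g'\in\operatorname{GL}_m(\Delta[[s]])$. Taking reduced norms, we get $\sum a_j=0$ and $\Nrd(g')=c$.

Write $g'=e_0g''$, where $e_0=g'(0)\in E(L)$, $g''\in G(L[[s]])$ and $g''(0)=1$. Then $\mu(s)e_0=g^{-1}\gamma\,(g'')^{-1}$ tends to $g(0)^{-1}x$. We can take $\lambda=g(0)\mu g(0)^{-1}$ and $e=g(0)e_0$.
\end{proof}

\begin{lemma}\label{stab}
Let $\lambda$ be a cocharacter of $G$. Then $\varphi_\lambda(e)=\lim_{s\to0}\lambda(s)e$ defines a morphism $\varphi_\lambda:E\to X$. It commutes with the right action of $G$ and with the left action of the centralizer of $\lambda$. For $e\in E(K)$, the left and the right stabilizer of $x=\varphi_\lambda(e)$ are smooth connected subgroup schemes of $G$.
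\end{lemma}

\begin{proof}
The open attracting set of $\lambda$ is stable under the right action of the connected group $G$, so it contains the dense orbit $E$. Thus $\varphi_\lambda$ is the restriction of an affine space bundle to an open subset. The equivariance is clear.

If $H$ is the right stabilizer of $x$, then the scheme-theoretic fibre $\varphi_\lambda^{-1}(x)$ is $eH$. It is open in an affine space, so $H$ is smooth and connected. Since $\lambda(s)e=e\cdot(e^{-1}\lambda e)(s)$, we can exchange the two sides, and the same holds for the left stabilizer.
\end{proof}

Now let $A=M_m(D)$, where $D$ is a division algebra of degree $d=p^n$. Let $T\subset G$ be the split torus of diagonal matrices with scalar entries of product $1$. It is a maximal split torus of $G_L$ whenever $D_L$ is a division algebra. Its centralizer $C$ is the group of all diagonal matrices in $G$. The torus $T\times T$ acts on $X$.

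\begin{proposition}\label{components}
Assume that $d=1$ or $c\notin\Nrd(D^\times)$. Let $Z$ be a connected component of $X^{T\times T}$ whose generic point is not isotropic. Then $Z$ is a compactification of $E(D,c)\times\gPGL_1(D)^{m-1}$.
\end{proposition}

\begin{proof}
Let $L=K(Z)$ and let $x\in Z(L)$ be the generic point. By Lemma \ref{cartan}, $x=\varphi_\lambda(e)$ for some $\lambda$ and $e$ defined over $L$. Let $H'$ and $H$ be the left and right stabilizers of $x$. They contain $T_L$, and by Lemma \ref{stab} they are smooth and connected. In a smooth connected affine group, any two maximal split tori are conjugate by a rational point \cite[Theorem C.2.3]{CGP}.

\smallskip
\noindent\emph{Step 1: the choice of $\lambda$ and $e$.}
The image of $\lambda$ lies in $H'$. Replacing $(\lambda,e)$ by $(h'\lambda h'^{-1},h'e)$ for a suitable $h'\in H'(L)$, we may assume that $\lambda$ is a cocharacter of $T$. Then $\varphi=\varphi_\lambda$ is defined over $K$ and commutes with the left action of $C$.

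Since $T$ fixes $x$, the fibre $\varphi^{-1}(x)=eH$ is stable under the left action of $T$. So $e^{-1}T_Le\subset H$. Replacing $e$ by $eh$ for a suitable $h\in H(L)$, we may assume that $e^{-1}T_Le=T_L$. Then $e$ permutes the weight spaces of $T$ in $D_L^m$, so it is a monomial matrix.

Let $w\in\operatorname{SL}_m(K)$ be a signed permutation matrix of the same shape as $e$, and put
\[
E_w=\bigl\{w\cdot\diag(x_1,\dots,x_m):\ x_j\in\gGL_1(D),\ \textstyle\prod_j\Nrd(x_j)=c\bigr\}\subset E.
\]
This is a right $C$-torsor over $K$, and $e\in E_w(L)$.

\smallskip
\noindent\emph{Step 2: the stabilizer in $C$.}
The group $H_0=H\cap C_L$ is the centralizer of $T_L$ in $H$, so it is smooth and connected. For a geometric point $g$ of $C$ we have $ege^{-1}\in C$, and hence
\[
xg=\varphi(eg)=(ege^{-1})x.
\]
The point $(ege^{-1})x$ has the same right stabilizer as $x$, so $g$ normalizes $H$. Thus $H_0$ is normal in $C_L$.

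If $d=1$, then $H_0=C_L=T_L$. If $d>1$, the group $C/T$ is semisimple, and its simple factors are the images of the $m$ diagonal copies of $\gSL_1(D)$. So $H_0$ is generated by $T$ and by the copies indexed by some subset $I\subset\{1,\dots,m\}$. In both cases $H_0$ is defined over $K$. The morphism $\varphi$ induces an immersion of $K$-varieties
\[
\iota:E_w/H_0\to X,
\]
because over $L$ this is the inclusion of the orbit $xC$.

Suppose that $d>1$ and $I\neq\emptyset$. The kernel of $C\to\prod_{j\notin I}\gPGL_1(D)$ is then smooth and connected. It contains $H_0$ and has the same dimension, so it equals $H_0$. Hence $E_w/H_0\simeq\prod_{j\notin I}\gPGL_1(D)$ has a $K$-point, and so does $X$. By Lemma \ref{cartan}, $c\in\Nrd(A^\times)=\Nrd(D^\times)$, contrary to the assumption. Therefore $H_0=T$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Since $C$ centralizes $T$, the orbit $xC$ is fixed pointwise by $T\times T$. So the image of $\iota$ is a connected locally closed subvariety of $X^{T\times T}$. It contains the generic point of $Z$, and hence is open in $Z$. Finally,
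\[
(x_1,\dots,x_m)\mapsto(x_1x_2\cdots x_m,[x_2],\dots,[x_m])
\]
induces an isomorphism $E_w/T\simeq E(D,c)\times\gPGL_1(D)^{m-1}$.
\end{proof}

\begin{corollary}\label{shiftsofP}
Under the same assumption, let $X_D$ be a smooth compactification of $E(D,c)$. Then
\[
M^D(X)\simeq\bigoplus_ZM^D\bigl(X_D\times\P(D)^{m-1}\bigr)(a_Z),
\]
where $Z$ runs over the components as in Proposition \ref{components}. Moreover, for any matrix algebra $B$ over $D$ and any $r$, the object $M^D(X\times\SB(r,B))$ is a finite direct sum of shifts of $M^D(X_D)$.
\end{corollary}

\begin{proof}
A component with isotropic generic point has negligible diagonal, so its $D$-motive is zero. Lemma \ref{boundary} applies to the other components, and this gives the formula.

For the action of the diagonal split torus of $B^\times$ on $\SB(r,B)$, the fixed components are the products $\prod_j\SB(r_j,D)$ with $\sum r_j=r$. Each of them is a rational point or has isotropic generic point. So $M^D(\SB(r,B))$ is a sum of Tate motives, and the second assertion follows.
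\end{proof}

For $d=1$ the only negligible morphism is zero and $X_D$ is a point. The corollary then says that $M(X\times\SB(r,B))$ is split; compare \cite[Theorem 6.8]{KM}.

\section{Correspondences on the generic torsor}\label{corr}

In this section and the next, $D$ is a central division $F$-algebra of degree $d=p^n$ and $K=F(t)$. We fix a smooth equivariant compactification $X_D$ of $E=E(D_K,t)$, and we apply Section \ref{dmot} to the division algebra $D_K$. The $t$-adic valuation of a nonzero reduced norm from $D_K$ is divisible by $d$. So the assumption of Proposition \ref{components} holds for $c=t$.

Let $G=\gSL_1(D)$. For a field extension $K'/K$ and $g\in G(K')$, let $\rho(g)$ be the automorphism of $M(X_D)_{K'}$ given by $x\mapsto xg$.

\begin{lemma}\label{transl}
Let $L$ be an extension of $K$. The endomorphisms
\[
\cores_{L'/L}(\rho(g)-1)\in\End(M(X_D)_L),\qquad L'/L\text{ finite},\ g\in G(L'),
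\]
commute with each other and are nilpotent modulo $p$.
\end{lemma}

\begin{proof}
For $a,b\in D_L^\times$, the commutator $[a,b]$ is joined to $1$ by the rational curve $s\mapsto[1+s(a-1),b]$ in $G_L$. Hence $\rho([a,b])=1$. So $\rho$ factors through $\SK_1(D_L)$, which is an abelian group killed by $d$ \cite[\S23]{Draxl}. Thus, over any field, the $\rho(g)$ commute, and
\[
(\rho(g)-1)^d\equiv\rho(g^d)-1=0\pmod p.
\]

Let $u=\cores_{L'/L}(\rho(g)-1)$ and $v=\cores_{L''/L}(\rho(h)-1)$. Then $v_{L'}$ is an integral combination of the elements $\cores_{L_j/L'}(\rho(h_{L_j})-1)$, where the $L_j$ are the residue fields of $L'\otimes_LL''$. By the projection formula, $v_{L'}$ commutes with $\rho(g)$. Applying the projection formula again, we get $uv=vu$.

We prove nilpotence by induction on $[L':L]$, for all $L$ at once. The case $L'=L$ was done above. If $L'\neq L$, all residue fields of $L'\otimes_LL'$ have degree less than $[L':L]$ over $L'$. By induction and commutativity, $u_{L'}^r\equiv0\pmod p$ for some $r$. Hence
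\[
u^{r+1}=\cores_{L'/L}\bigl((\rho(g)-1)\,u_{L'}^r\bigr)\equiv0\pmod p.\qedhere
\]
\end{proof}

\begin{proposition}\label{local}
Let $n\geq1$ and $P=M^D(X_D)$.

\noindent{\rm 1)} $\Hom(P(i),P(j))=0$ for $i<j$.

\noindent{\rm 2)} The ring $\End(P)$ is commutative. An endomorphism of $M(X_D)$ is nilpotent in $\End(P)$ if and only if its multiplicity is divisible by $p$. In particular, $\End(P)$ is a nonzero local ring.
\end{proposition}

\begin{proof}
By Lemma \ref{boundary}, cycles on $X_D\times X_D$ supported outside $E\times E$ are negligible. So $\Hom(P(i),P(j))$ is a quotient of $\CH^{\dim G+j-i}(E\times_KE)$. The map $(x,g)\mapsto(x,xg)$ identifies $E\times_FG$ with $E\times_KE$. The scheme $E\times_FG$ is the generic fibre of
\[
\A(D)\times G\to\A^1,\qquad(x,g)\mapsto\Nrd(x),
\]
where $\A(D)$ is the affine space of $D$. By homotopy invariance and localization, we get a surjection
\[
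\CH_{i-j}(G)\to\Hom(P(i),P(j)).
\]
This proves 1).

For $i=j$, a closed point $g\in G$ with residue field $F'$ is mapped to the class of $\cores_{F'(t)/K}\rho(g)$. So $\End(P)$ is spanned over $\Lambda$ by $1$ and by elements as in Lemma \ref{transl}. These elements commute and have multiplicity $0$. They are nilpotent in $\End(P)$, because $p$ is.

It remains to check that a negligible endomorphism has multiplicity divisible by $p$. This multiplicity is the degree of a zero-cycle on $X_D\times Y$ over $K(X_D)$. The field $K(X_D)=F(\A(D))$ is purely transcendental over $F$. So $D$ remains a division algebra over it and over its finite extensions of degree prime to $p$. Hence every closed point of $Y$ over $K(X_D)$ has degree divisible by $p$.
\end{proof}

\section{Decomposition in the generic case}

Let $\cC(D)$ be the class of all summands of finite direct sums of shifts of the motives $M(X\times\SB(r,B)_K)$. Here $A$ and $B$ run over the matrix algebras over $D$, and $X$ runs over the smooth equivariant compactifications of $E(A_K,t)$.

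If $n\geq1$, let $D'$ be the division algebra of degree $p^{n-1}$ over $F(Y)$ which is Brauer equivalent to $D_{F(Y)}$. Put $L=K(Y)=F(Y)(t)$. Extension of scalars to $L$ takes $\cC(D)$ into $\cC(D')$.

\begin{proposition}\label{admissible}
Every motive in $\cC(D)$ is admissible.
\end{proposition}

\begin{proof}
We use induction on $n$, for all fields at once. For $n=0$ the motives are split by Corollary \ref{shiftsofP}.

Let $n\geq1$. It suffices to treat a finite sum $M$ of shifts of motives $M(X\times\SB(r,B)_K)$. By the case $n=0$, it splits over $K(S_0)$. Let $f\in\End(M)$ with $\bar f=0$. By induction, $f_L$ is nilpotent.

By Corollary \ref{shiftsofP}, there are morphisms
\[
a:\bigoplus_jM(X_D)(i_j)\to M,\qquad b:M\to\bigoplus_jM(X_D)(i_j)
\]
which are mutually inverse modulo negligible morphisms. View $bfa$ as a matrix, grouping equal shifts into blocks. In the category of $D$-motives this matrix is block triangular by Proposition \ref{local}(1). The entries of the diagonal blocks have multiplicity $0$, since $\bar f=0$. So they are nilpotent elements of the commutative ring $\End(P)$. Hence $f$ is nilpotent in $\End(M^D)$, and Lemma \ref{nil} shows that $f$ is nilpotent.
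\end{proof}

We can now define
\[
W_k=X_D\times(S_k)_K,\qquad\cU_k=\cU_k(D)=U(W_k),\qquad k=0,\dots,n.
\]
By Lemma \ref{upper}(2), $\cU_k$ does not depend on the choice of $X_D$. We have $\cU_k^D=0$ for $k<n$. Since $W_n=X_D$, Proposition \ref{local} gives $\cU_n^D\neq0$.

\begin{theorem}\label{generic}
{\rm 1)} Every motive in $\cC(D)$ is a direct sum of shifts of $\cU_0,\dots,\cU_n$.

\noindent{\rm 2)} Let $n\geq1$, and let $N$ be any motive over $K$ with $N^D=0$ and $N_L\in\cC(D')$. Then $N$ is a direct sum of shifts of $\cU_0,\dots,\cU_{n-1}$.
\end{theorem}

\begin{proof}
For $n=0$ we have $\cU_0=\Lambda$, and the motives in $\cC(D)$ are split. Let $n\geq1$ and assume 1) for $D'$.

We first prove 2). The motive $N$ splits over $L(S_0)$. This field is purely transcendental over $K(S_0)$, so $N$ splits over $K(S_0)$. By Lemma \ref{nil} and Proposition \ref{admissible} for $D'$, the motive $N$ is admissible. We may therefore assume that it is indecomposable.

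Let $i$ be the least integer with $\CH_i(\bar N)\neq0$. By the induction hypothesis, $N_L$ has a summand $\cU_k(D')(i)$ for some $k\leq n-1$. Let $W_k'$ be the variety defining $\cU_k(D')$. The index and the group of reduced norms of an algebra depend only on its Brauer class. So there are rational maps in both directions between $(W_k)_L$ and $W_k'$. They give morphisms
\[
M(W_k)_L(i)\to\cU_k(D')(i)\to N_L\to\cU_k(D')(i)\to M(W_k)_L(i)
\]
whose composition has multiplicity $1$. Since $k\leq n-1$, there is a rational map from $W_k$ to $Y_K$. By Lemma \ref{down}, $N\simeq\cU_k(i)$.

We now prove 1). Let $M\in\cC(D)$ be indecomposable. If $M^D=0$, then 2) applies. Otherwise the negligible endomorphisms lie in the maximal ideal of the local ring $\End(M)$. By Corollary \ref{shiftsofP}, the identity of $M$ is the sum of a negligible morphism and of compositions $M\to M(X_D)(i_j)\to M$. One of these compositions must be invertible. So $M$ is a summand of some $M(X_D)(i)$.

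The corresponding projector is a nonzero idempotent in $\End(P)$. By Proposition \ref{local}(2), it has multiplicity $1$. Hence $M\simeq\cU_n(i)$ by Lemma \ref{upper}(1).
\end{proof}

Since $\End(P)$ is local, only one indecomposable summand of $M(X_D)$ has nonzero $D$-motive. Therefore
\begin{equation}\label{once}
M(X_D)\simeq\cU_n\oplus(\text{shifts of }\cU_0,\dots,\cU_{n-1}).
\end{equation}

\begin{corollary}\label{genericA}
Let $A$ be any central simple $F$-algebra with $p$-primary part $D$, and let $X$ be a smooth equivariant compactification of $E(A_K,t)$. Then $M(X)$ is admissible, and it is a direct sum of shifts of $\cU_0,\dots,\cU_n$.
\end{corollary}

\begin{proof}
Choose a finite separable extension $F'/F$ of degree prime to $p$ such that $A_{F'}$ is a matrix algebra over the division algebra $D_{F'}$. Put $K'=F'(t)$. The motive $M(X)$ splits over $K(\SB(1,A))$, and $\End(M(X))$ embeds into $\End(M(X)_{K'})$. So $M(X)$ is admissible by Proposition \ref{admissible}.

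By (\ref{norm}), the endomorphism rings of the admissible motives $\cU_k$ and $(\cU_k)_{K'}$ have the same image in $\End(\bar\cU_k)$. Hence $(\cU_k)_{K'}$ is indecomposable, and $(\cU_k)_{K'}\simeq\cU_k(D_{F'})$. By Theorem \ref{generic}, there are a sum $N$ of shifts of the $\cU_k$ and an isomorphism $f:M(X)_{K'}\to N_{K'}$.

By (\ref{norm}), the morphisms $[K':K]^{-1}\cores(f)$ and $[K':K]^{-1}\cores(f^{-1})$ become mutually inverse over $K_{\mathrm{sep}}$. As $M(X)$ and $N$ are admissible, they are isomorphisms.
\end{proof}

\section{Specialization}

Let $c\in F^\times$, and let $\cO\subset K=F(t)$ be the local ring of the point $t=c$. For smooth projective $\cO$-schemes $\cV$ there are specialization homomorphisms $\sigma:\CH(\cV_K)\to\CH(\cV_F)$. They commute with pull-backs, push-forwards and products \cite[\S20.3]{Fulton}, and hence with composition of correspondences. So a projector $\pi$ on $\cV_K$ gives a motive $(\cV_F,\sigma(\pi))$ over $F$. An isomorphism between direct sums of shifts of motives $(\cV_K,\pi)$ specializes to an isomorphism.

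\begin{lemma}\label{family}
Let $A$ be a central simple $F$-algebra. Every smooth equivariant compactification $X$ of $E(A,c)$ is the special fibre of a smooth projective $\cO$-scheme $\cX$ whose generic fibre is an equivariant compactification of $E(A_K,t)$.
\end{lemma}

\begin{proof}
Let $\delta=\deg A$. The equation $cz^\delta=t$ defines a $\mu_\delta$-torsor over $\cO$ in the flat topology, with trivial special fibre. Let $\cX$ be the twist of $X_\cO$ by this torsor, where $\mu_\delta$ acts as the centre of $\gSL_1(A)$. By descent along a finite flat covering, $\cX$ is smooth and projective over $\cO$. Both actions of $\gSL_1(A)$ commute with $\mu_\delta$, so they descend. The map $(z,e)\mapsto ze$ identifies the twist of $E(A,c)$ with the scheme $\Nrd=t$.
\end{proof}

Let $D$ be a central division $F$-algebra of degree $p^n$, and let $X_0$ be a smooth equivariant compactification of $E(D,c)$. Let $\cX_0$ be given by Lemma \ref{family}, and take its generic fibre as $X_D$. If $\pi_k$ is a projector on $W_k$ defining $\cU_k$, we set
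\[
\cR_k(D,c)=\bigl(X_0\times S_k,\ \sigma(\pi_k)\bigr).
\]
Any smooth projective $\cO$-scheme $\cV$ with a projector such that $(\cV_K,\pi)\simeq\cU_k$ gives the same motive up to isomorphism. In particular, $\cR_k(D,c)$ does not depend on the choices made.

For $\nu\in\Nrd(D^\times)$ we have $E(D_K,\nu t)\simeq E(D_K,t)$. So the automorphism $t\mapsto\nu t$ of $K$ preserves $\cU_k$ up to isomorphism. It carries the local ring at $\nu c$ to the local ring at $c$. Hence $\cR_k(D,\nu c)\simeq\cR_k(D,c)$.

Specializing (\ref{once}), we get
\begin{equation}\label{oncec}
M(X_0)\simeq\cR_n(D,c)\oplus(\text{shifts of }\cR_0(D,c),\dots,\cR_{n-1}(D,c)).
\end{equation}

\begin{lemma}\label{consistent}
We have $\cR_k(D_K,t)\simeq\cU_k(D)$.
\end{lemma}

\begin{proof}
The left-hand side is the specialization at $t'=t$ of the motive $\cU_k(D_K)$ over $K(t')$. The extension $K(t')/F(t')$ is purely transcendental. So $\cU_k(D_K)$ is obtained by extension of scalars from $\cU_k(D)$, written in the variable $t'$. The local ring of $t'=t$ contains the field $F(t')$ and maps it isomorphically onto the residue field $K$. Using the constant model over this local ring, we get the assertion.
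\end{proof}

\section{Motivic decomposition of compactifications of $\gSL_1(A)$-torsors}

We now prove the theorems of the introduction. We abbreviate $\cR_k(D,c)$ to $\cR_k$.

\begin{proof}[Proof of Theorem \ref{main}]
For 1), apply Corollary \ref{genericA} to the generic fibre of the scheme $\cX$ of Lemma \ref{family}, and specialize. Part 2) follows from Corollary \ref{genericA} and Lemmas \ref{consistent} and \ref{ks}.

We prove 3). The motive of $(S_0)_K$ is admissible and indecomposable (see \cite{Bro05} and \cite[Corollary 2.22]{Kar}). There are rational maps in both directions between $(S_0)_K$ and $W_0$. So $\cU_0\simeq M(S_0)_K$, and $\cR_0\simeq M(S_0)$.

Let $n=1$. By the theorem of Karpenko and Merkurjev stated in the introduction, $M(X_0)$ is admissible and is the sum of the Rost motive and of shifts of $M(S_0)$. The same holds for $M(X_D)$. The shifts are determined by the ranks of the Chow groups over an algebraically closed field, so they are the same for $X_0$ and $X_D$. The Rost motive of $X_D$ is indecomposable and upper, so it is $\cU_1$. Hence these shifts are the ones in (\ref{once}) and (\ref{oncec}). Cancelling them in $M(X_0)$, we see that $\cR_1$ is the Rost motive.

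Finally, the projector defining $\cR_k$ has multiplicity $1$. So $\Lambda$ is a summand of $(\cR_k)_L$ if and only if $X_0\times S_k$ has a point over a finite extension $L'/L$ of degree prime to $p$. By Lemma \ref{cartan}, this means that $\ind D_{L'}\leq p^k$ and $c\in\Nrd(D_{L'}^\times)$. Both conditions descend to $L$. Indeed, $\ind D_{L'}=\ind D_L$, and the group $\Nrd(D_L^\times)$ contains both $c^{[L':L]}$ and $c^{p^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
1) If $n=0$, the motive is split by Theorem \ref{main}. If $n=1$, it is a sum of shifts of $M(S_0)$ and of the Rost motive. The Rost motive is indecomposable if $c\notin\Nrd(D^\times)$, and is split otherwise. All the indecomposable motives obtained are admissible, so they have local endomorphism rings. Hence the complete decomposition is unique.

2) Let $X$ be a smooth compactification of $G=\gSL_1(A)$. Suppose that $M(X)\simeq\bigoplus_jU_j(i_j)$ with upper motives $U_j$. Since $\CH^0(U_j)=\Lambda$ is a summand of $\CH^{i_j}(X)$, we have $i_j\geq0$ for all $j$, with equality for exactly one index, say $j=0$. The other summands have zero $\CH_0$ over every field. The unit of $G$ therefore splits off $\Lambda$ from $U_0$, so $U_0\simeq\Lambda$. Hence $\deg:\CH_0(X_L)\to\Lambda$ is an isomorphism for every $L/F$.

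Consider the cycle module $L\mapsto K_*(A_L)$ of \cite{Rost}. The class of the generic point of $G$ in $K_1(A_{F(X)})$ lies in the torsion group $\SK_1$. Its residues at the divisors of $X$ lie in the torsion-free groups $K_0$, so they vanish. Pairing this unramified element with zero-cycles (see \cite{Mer}) gives a homomorphism
\[
\CH_0(X_L)\to K_1(A_L)\otimes\Lambda
\]
which takes the class of a point $g\in G(L)$ to the class of $g$. All rational points of $X_L$ have the same class, so
\[
\SK_1(D_L)\simeq\SK_1(A_L)\otimes\Lambda=0
\]
for every $L$ (see \cite[\S23]{Draxl} for the isomorphism).

On the other hand, \cite[Theorem 9.1]{BM} states that if the index of an algebra is not square-free and is not divisible by $\Char F$, then its $\SK_1$ is nonzero over some field extension. Applied to $D$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
The motives $\cR_k$ with $k<n$ are summands of $M(X_0\times S_k)$, so $\cR_k^D=0$. By Lemma \ref{boundary} and (\ref{oncec}),
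\[
M^D(X)\simeq M^D(X_0)\simeq\cR_n^D.
\]
Let $a:\cR_n\to M(X)$ and $b:M(X)\to\cR_n$ represent mutually inverse isomorphisms. Then $1-ba=\pr\circ g$ for some $g:\cR_n\to N'$, where $N'=\cR_n\otimes M(Y)$ has zero $D$-motive. The morphism $(a,g):\cR_n\to M(X)\oplus N'$ is split injective and is an isomorphism of $D$-motives. So its complement $N$ satisfies $N^D=0$. This proves the first assertion.

If $ba$ is invertible, then $a$ itself is split injective and we can take $N'=0$. For the generic torsor, $ba$ is invertible because $\End(\cR_n)$ is local and $\cR_n^D\neq0$.

Now let $n=1$ and $E=E(D,c)$. The variety $\bar E\simeq\gSL_p$ has trivial Picard group and only constant units. So the Brauer group of $F$ injects into that of $F(E)$, and $D_{F(E)}$ is a division algebra. Over $F(E)$ the Rost motive is a sum of distinct Tate motives, and a negligible endomorphism acts on each of them by a multiple of $p$. So $\overline{ba}$ is invertible. By the Cayley--Hamilton theorem, its inverse is a polynomial in $\overline{ba}$ over $\Lambda$. Since $\cR_1$ is admissible, $ba$ is invertible.

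It remains to prove the criterion. For the generic torsor, it is necessary by Theorem \ref{generic}(1) applied to $D'$, and sufficient by Theorem \ref{generic}(2). For $n=1$ it says that $M(X)$ splits over $F(S_0)$, which is clearly necessary. If it holds, then $N$ is admissible by Lemma \ref{nil}. Lemma \ref{down} with $W=Y=S_0$ then shows that every indecomposable summand of $N$ is a shift of $M(S_0)$.
\end{proof}

\begin{remark}\label{shifts}
The shifts in Theorem \ref{main}(1) are those of the generic fibre $\cX_K$ in Lemma \ref{family}. After an extension of degree prime to $p$ we may assume that $A=M_m(D)$. By Corollary \ref{shiftsofP}, the number of copies of $\cR_n(i)$ is the coefficient of $q^i$ in
\[
\bigl(1+q+\dots+q^{p^{2n}-1}\bigr)^{m-1}\sum_Zq^{a_Z},
\]
where $Z$ runs over the components of $(\cX_K)^{T\times T}$ with non-isotropic generic point. For $n=1$ the copies of $M(S_0)$ are then determined by the Poincar\'e polynomial of $\bar X$.
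\end{remark}

\end{document}
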